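# Non-extendable isomorphisms between complements of plane curves of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every degree and characteristic, the isomorphisms between complements of irreducible curves in $\mathbb P^2$ that do not extend to automorphisms of $\mathbb P^2$. In degree at least $4$, and apart from Kashiwara's unicuspidal curves, the base-points of such an isomorphism have one of three sporadic types or belong to one of three explicit infinite series. Over $\mathbb C$, every type in the list occurs. The problem had previously been solved up to degree $8$.

**Keywords.** Complements of plane curves, Cremona transformations, valuations

## 1. Introduction

The ground field is algebraically closed, and its characteristic is arbitrary unless we say otherwise. Let $C,D\subset\mathbb P^2$ be irreducible curves. An isomorphism $\varphi\colon\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ is *non-extendable* if it is not the restriction of an automorphism of $\mathbb P^2$. Such maps are the only possible source of counterexamples to the following conjecture of H. Yoshihara.

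**Conjecture 1.1** ([Yos84]). *Irreducible plane curves with isomorphic complements are projectively equivalent.*

J. Blanc [Bla09] disproved it with curves of degree $39$ having nine branches at their singular point. P. Costa [Cos12] found unicuspidal counterexamples. M. Hemmig [Hem19] determined which curves of degree $\le8$ can carry a non-extendable isomorphism and gave a counterexample of degree $8$. He pointed out how few non-unicuspidal examples were known, and left open the existence of one of degree $13$. Here we treat all degrees.

Lines, conics and singular cubics have non-extendable automorphisms (see [Yos85]), so we assume $\deg C\ge4$. One large class of examples is classical. We call $C$ a *Kashiwara curve* if it is rational and unicuspidal, and has self-intersection $\ge-1$ on its minimal SNC-resolution. All such curves carry non-extendable isomorphisms [Hem19, Lemma 4.16]. Over $\mathbb C$, they are the unicuspidal curves whose complement has logarithmic Kodaira dimension $-\infty$, and are classified in [Kas87] (see [FLMN]).

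The base-points of a non-extendable $\varphi$ form a single sequence of infinitely near points. Their multiplicities are $dm_1,\dots,dm_\nu$, where $d=\deg C$ and $m_\nu=1$. We call $(m_1,\dots,m_\nu)$ the *type* of $\varphi$.

Types are encoded as follows. Let $\mathrm{Eu}(a,b)$ be the sequence of sides of the squares that Euclid's algorithm cuts from an $a\times b$ rectangle. Put $[\ ]=(1)$. If $\mu=[x_1,\dots,x_{r-1}]$ and $x_r=\beta/k$ in lowest terms, put
$$[x_1,\dots,x_r]=\big(k\mu,\ \mathrm{Eu}(k,\ \beta-k\textstyle\sum\mu_i^2)\big).$$
For example, $[8]=(1_{(8)})$ and $[\frac72,19]=(2_{(3)},1_{(7)})$, where subscripts denote repetition.

**Theorem 1.** *Let $\varphi\colon\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ be a non-extendable isomorphism with $d=\deg C\ge4$. Then $C$ is a Kashiwara curve, or the type of $\varphi$ is in the following list, where $l\geq1$.*

*(i) Sporadic types: $[8]$, $[\frac72,19]$ and $[\frac92,22]$, with $d=6$, $39$ and $42$.*

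*(ii) Cubic series. Let $e\in\{3,6,7,8\}$, and let $\alpha_1=1$, $\alpha_2=7$, $\alpha_{l+2}=7\alpha_{l+1}-\alpha_l$. The types are*
$$\Big[\tfrac{\alpha_{l+1}}{\alpha_l},\ \alpha_l\alpha_{l+1}+\tfrac1e\Big]\ \text{ with } h=\alpha_l+\alpha_{l+1},\qquad \Big[\tfrac32,\ 9+\tfrac1l,\ 9l^2+2l+\tfrac1e\Big]\ \text{ with } h=9l+1,$$
*and $d=6h/(9-e)$.*

*(iii) Nonic series. The types are*
$$\Big[\tfrac92,\ y,\ \tfrac{h^2+2}{81}\Big]\ \text{ with } d=h,\qquad \Big[\tfrac92,\ y,\ \tfrac{h^2-7}{81},\ \tfrac{h^2+2}9\Big]\ \text{ with } d=3h.$$
*Here either $h=41$ and $y$ is omitted, or $h=162l-40$ and $y=\frac{81l-20}{4l-1}$.*

*(iv) Fibonacci series. Let $(\kappa,K,e)=(5,4,15)$ and $g_0\in\{2,13\}$, or $(\kappa,K,e)=(13,25,156)$ and $g_0\in\{5,34\}$. Let $K_1,\dots,K_s=K$ be positive integers such that, with $g_i=K_ig_{i-1}$, all $K_i'=(g_{i-1}^2K_i-1)/\kappa^2$ are integers. Put $x_i=\max(K_i'/K_i,\,K_i/K_i')$. The type is*
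$$\big[x_1,\dots,x_s,\ K_sK_s'+\tfrac Ke\big],$$
*with $d=g_{s-1}$ if $\kappa=5$ and $d=2g_{s-1}$ if $\kappa=13$.*

The second main result shows that the list cannot be shortened.

**Theorem 2.** *Over $\mathbb C$, each type in Theorem 1 is the type of a non-extendable isomorphism, for a very general position of the base-points.*

Hemmig's examples of degrees $6$ and $8$ have types $[8]$ and $[\frac{22}3]$. His candidate of degree $13$ [Hem19, Remark 4.23] is the first member $[\frac{27}4,\frac{1624}{15}]$ of (iv), so it exists.

**Corollary 1.2.** *Let $C$ be a curve of degree $d\geq4$ that carries a non-extendable isomorphism and is not a Kashiwara curve.*

*(i) If $d\le50$, then $d\in\{6,8,10,13,16,19,20,24,28,30,37,38,39,41,42,46,48\}$. All these degrees occur over $\mathbb C$.*

*(ii) If $C$ has a point with at least five branches, then $d$ is $39$, $42$, $123$ or $486l-120$.*

The base-points of $\varphi$ define a valuation $v$, and $C$ maximizes $v(G)/\deg G$ among all curves $G$. We test this against curves that exist by a dimension count. The first tests use a nodal cubic and curves of Fibonacci degree. They go back to Orevkov [Ore02] and were used for one Puiseux pair in [FLMN], [MS12] and [DHKRS]. The divisor classes of our curves of degrees $6,8,16,24,48$ appear in [MS12]. The new point is a recursion that handles any number of Puiseux pairs and leaves only a short table to inspect.

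## 2. Preliminaries

### 2.1. Towers and segments

For the facts in this subsection, see [Cas00] and [FJ04]. A *tower* is a sequence of blow-ups of points $p_1,\dots,p_\nu$, where $p_1\in\mathbb P^2$ and each further point lies on the preceding exceptional curve. We identify it with the valuation $u$ of its last exceptional curve $E_u$.

A *curvette* of $u$ is a branch that meets $E_u$ transversely at a point on no other exceptional curve. Its multiplicities $(m_1,\dots,m_\nu)$ form the *type* of $u$. Write $H$ for the class of a line and $\overline E_i$ for the total exceptional classes. Put
$$N(u)=\sum m_i^2,\qquad A(u)=1+\sum m_i,\qquad W_u=\sum m_i\overline E_i,\qquad\langle u,u'\rangle=-W_u\cdot W_{u'}.$$
The class $-W_u$ has degree $1$ on $E_u$ and degree $0$ on the other exceptional curves.

By Riemann–Roch, $gH-\sum a_i\overline E_i$ is effective if $g>0$ and $\sum a_i(a_i+1)\le g(g+3)$. It then yields a possibly reducible curve $G$ of degree $g$ with $u(G)\ge\sum a_im_i(u)$ for every $u$.

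Let $w$ be a tower and $\Gamma$ a curvette of $w$. To a fraction $\beta/k\ge N(w)$ in lowest terms we attach the monomial valuation with weight $k$ on $E_w$ and weight $\beta-kN(w)$ on $\Gamma$. These valuations form a *segment* with origin $w$. With $\gamma=A(w)-N(w)$, Noether's formula gives
$$N(\beta/k)=k\beta,\qquad A(\beta/k)=\beta+\gamma k,\qquad\langle\beta/k,\beta'/k'\rangle=\min(k\beta',k'\beta).\tag{2.1}$$
Moreover, $\langle\beta/k,u\rangle=k\langle w,u\rangle$ if the tower $u$ does not blow up $\Gamma\cap E_w$.

Every tower $v$ with $\nu\geq2$ is reached through segments $S_0,\dots,S_s$ with origins $w_0=\mathrm{ord}_{p_1},w_1,\dots,w_s$. Here $w_{i+1}$ is a point $x_{i+1}=\beta_{i+1}/k_{i+1}>N(w_i)$ of $S_i$, we have $w_{s+1}=v$, and $k_1,\dots,k_s\ge2$. The type of $v$ is $[x_1,\dots,x_{s+1}]$. The constants $\gamma_i$ of the segments satisfy $\gamma_0=1$ and $\gamma_i<0$ for $i\ge1$. We write
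$$x_{s+1}=\beta/e,\qquad \varepsilon_i=k_{i+1}\cdots k_{s+1},\qquad\varepsilon_{s+1}=1.$$

### 2.2. The resolution of an isomorphism

Let $\varphi$ be non-extendable, of degree $n$ as a Cremona map. Then $\deg C=\deg D=d$, and the two morphisms $\pi,\eta\colon X\to\mathbb P^2$ of the minimal resolution are towers ([Bla09], [Hem19, Lemmas 2.1 and 2.4]). The morphism $\pi$ contracts $E\cup\hat D$, and $\eta$ contracts $E\cup\hat C$. Here $\hat C,\hat D$ are the strict transforms of $C,D$ and are $(-1)$-curves, while the components of $E$ have self-intersection $\le-2$.

Let $v$ be the tower $\pi$, and put
$$W=W_v,\qquad N=N(v)=e\beta,\qquad M=A(v)-1,\qquad\Delta=9N-M^2.$$
By (2.1), $M+1\equiv\beta\pmod e$. In particular, $M+1$ is prime to $e$.

**Lemma 2.1.** *We have $n^2=d^2N+1$, $3n=dM+3$ and $v(C)=n$. The integer $\Delta$ is positive and even, and*
$$d\Delta=6M,\qquad(n+1)\Delta=18N.$$
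*Every curve $G$ satisfies $v(G)/\deg G\le n/d=M/3+1/d$.*

*Proof.* The class $H'=\eta^*H$ is orthogonal to $E$ and has degree $d$ on $\hat D$. Hence $H'=nH-dW$. The first three equations say that $H'^2=1$, $K_X\cdot H'=-3$ and $H'\cdot\hat C=0$. The displayed ones follow from them, and $\Delta$ is even because $N\equiv M\pmod 2$. The last assertion holds because $H'$ is nef. ∎

**Lemma 2.2.** *Let $z=\hat C\cdot\hat D$. There are integers $f\geq0$ and $j\ge1$ with $n=(ze+f)\beta+ej$ and the following properties.*

*(i) If $e\ge2$, then $0<f<e$, and $f=1$ or $f\beta\equiv-1\pmod e$. If $e=1$, then $f=0$ and $j<\beta$. If $e=1$, $z=0$ and $d\ge3$, then $C$ is a Kashiwara curve.*

*(ii) If $s\ge1$ and $j<N(w_s)$, then $k_s$ or $\beta_s$ divides $j$.*

*(iii) Let $\lambda=18e/\Delta$. If $(\lceil\lambda\rceil-\lambda)\beta\ge e$, then $\lfloor\lambda\rfloor\equiv f\pmod e$.*

*Proof.* The components of $E$ that lie in $S_s$ are the Farey ancestors of $\beta/e$. If $e\ge2$, those larger than $\beta/e$ form a connected component $E'$ of $E$. It is a chain of discriminant $e$, whose ends are $\lceil\beta/e\rceil$ and the upper Farey neighbour of $\beta/e$. The rest $E''$ of $E$ is connected, of discriminant $N/e=\beta>e$. If $e=1$, then $E=E''$ is connected.

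The same description applies to $\eta$. Hence $\hat C$ meets $E''$ once, in a component $u''$. If $e\ge2$, it also meets $E'$ once, in an end $u'$. Thus
$$\hat C=dH-zW-W_{u'}-W_{u''},$$
where $W_{u'}$ is omitted if $e=1$. Intersecting with $W$ gives the formula for $n$, with $\langle v,u'\rangle=f\beta$ and $\langle v,u''\rangle=ej$. The integer $f$ is the denominator of $u'$.

If $u''\notin S_s$, then $j=\langle w_s,u''\rangle$. By (2.1), this is smaller than $N(w_s)$ and divisible by $k_s$ or $\beta_s$. If $u''\in S_s$, then $u''=j/k$ for some $k$, and $j\ge N(w_s)$. This proves (ii).

Since $j/k$ is a Farey ancestor of $\beta/e$, we see in all cases that $ej<\beta$, or $0<k\beta-ej<e$ for some $k$. As $n+1=\lambda\beta$, the hypothesis of (iii) excludes the second possibility, and (iii) follows.

Finally, if $e=1$ and $z=0$, then $\hat C$ meets $E\cup\hat D$ transversely in a single point. So $C$ is a Kashiwara curve, which completes (i). ∎

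## 3. Test curves

In Sections 3 and 4, we assume that $d\ge4$ and that $C$ is not a Kashiwara curve. Then $n>\beta$ by Lemma 2.2. Lemma 2.1 therefore gives
$$3n/d<A(v),\qquad n/d<ed.\tag{3.1}$$

### 3.1. Bounds on a segment

Put $q_i(X,Y)=X^2-3XY+\gamma_iY^2$. A pair $(h,g)$ of positive integers is a *bound on $S_i$* if $\varepsilon_ih/g\le n/d$. This holds whenever a curve $G$ of degree $g$ has $v(G)\ge\varepsilon_ih$. The bound is *critical* if $q_i(h,g)>0$ and $h/g>3/2$. For $i\ge1$, the first condition implies the second.

**Lemma 3.1.** *Let $(h,g)$ be a critical bound on $S_i$. Put $\varepsilon=\varepsilon_i$, $c=q_i(h,g)$ and $b=gM-3\varepsilon h$.*

*(a) Either $i=s$ and $\varepsilon=e$, or $i=s-1$, $\varepsilon=ek_s$ and $M=eA(w_s)$.*

*(b) $g^2(9e-\Delta)=g^2q_i(M,3\varepsilon)=b^2+3b\varepsilon(2h-3g)+9c\varepsilon^2$.*

*(c) $c\varepsilon^2<eg^2$.*

*(d) $-bd\le3g$ and $d>h/g$. Hence $-bh<3g^2$.*

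*(e) $b(2h-3g)+3c\varepsilon<3g^2$ and $9c\varepsilon^2\le9eg^2+b^2+9b\varepsilon g$.*

*Proof.* For $j\le s$, let $r_j=\varepsilon_{j+1}(\beta_{j+1}-k_{j+1}N(w_j))$, which is a positive integer. Put $r=\sum_{j>i}r_j$ and $R=\sum_{j>i}\varepsilon_jr_j$. By (2.1),
$$A(v)=\varepsilon_{i+1}A(w_{i+1})+r,\qquad N=\varepsilon_{i+1}^2N(w_{i+1})+R.$$
Hence the number $\xi=\varepsilon(1-r)+R$ equals $N-\varepsilon M+\gamma_i\varepsilon^2$. With Lemma 2.1 we obtain
$$q_i(M,3\varepsilon)=9\xi-\Delta,\qquad q_i(n/d,\varepsilon)=\xi+1/d^2-3\varepsilon/d<\xi.$$
Since $q_i(y,1)$ increases for $y\ge3/2$, we get $0<c\varepsilon^2/g^2<\xi$.

If $i=s$, then $r=R=0$ and $\xi=e$. If $i<s$, then $R\le\varepsilon r/2$, so $\xi>0$ forces $r=1$. Then $i=s-1$ and again $\xi=e$. This proves (a) and (c). For (b), substitute $gM=b+3\varepsilon h$.

Next, $g+bd/3=ng-d\varepsilon h\ge0$, and (3.1) gives $d>h/g$. This is (d). The two inequalities in (e) follow from (b), using $\Delta>0$ and $g\Delta+2bM=\Delta(g+bd/3)\ge0$ respectively. ∎

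**Lemma 3.2.** *Let $g,\kappa>0$ satisfy $q_i(g,\kappa)=-1$ and $g^2/\kappa^2\ge N(w_i)$. Let $u$ be the point $(g^2+1)/\kappa^2$ of $S_i$. Then some curve $G$ of degree $g$ has $v(G)\ge\langle v,u\rangle$.*

*Proof.* The integer $(g^2+1)/\kappa=3g-\gamma_i\kappa$ is prime to $\kappa$. So $N(u)=g^2+1$ and $A(u)=3g$, and the class $gH-W_u$ is effective. ∎

### 3.2. The test by a cubic

Let $\omega=(7+3\sqrt5)/2$ be the larger root of $x^2-7x+1$.

**Lemma 3.3.** *If $x_1<\omega$, then $s\ge1$. If $x_1>\omega$, then $v$ has type $[\frac{\alpha_{l+1}}{\alpha_l},\alpha_l\alpha_{l+1}+\frac1e]$ for some $l\geq1$, and $\Delta=e(9-e)$.*

*Proof.* For the points $1$ and $7$ of $S_0$, the class $3H-W_1-W_7$ is effective. So some cubic $G$ has $v(G)\ge\varepsilon_1(k_1+\min(\beta_1,7k_1))$. If $s=0$ and $x_1\le7$, this gives $v(G)\ge A(v)$, contrary to (3.1).

If $x_1\ge7$, then $(h,3)=(8,3)$ is a critical bound on $S_0$ with $c=1$. If $\omega<x_1<7$, then $(h,3)=(A(w_1),3)$ is a critical bound on $S_1$, with $h\ge9$ and $c=\beta_1^2-7\beta_1k_1+k_1^2$.

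In both cases $b=3a$ for an integer $a$, and $a\ge0$ by Lemma 3.1(d). By (b),
$$c\varepsilon^2+a\varepsilon(2h-9)+a^2<9e\le9\varepsilon,$$
so $a=0$ and $M=\varepsilon h$. Since $k_s$ is prime to $A(w_s)$, (a) gives $\varepsilon=e$. Thus $A(v)=eh+1$ and $\Delta=e(9-ce)$.

Now $c<9$ is odd, and is a square modulo $9$ and modulo $5$. So $c=1$. The descent $(k,\beta)\mapsto(7k-\beta,k)$ shows that the solutions of $\beta^2-7\beta k+k^2=1$ with $0<k<\beta$ are the pairs $(\alpha_l,\alpha_{l+1})$. ∎

### 3.3. The recursion

Assume now that $x_1<\omega$. Let $F_{-1}=F_0=1$ and $F_{l+1}=3F_l-F_{l-1}$, so that $F_0,F_1,\ldots=1,2,5,13,34,\dots$. Then $F_{l-1}F_{l+1}=F_l^2+1$ and $q_0(F_{l\pm1},F_l)=-1$. No $F_l$ is divisible by $3$ or $4$.

Choose $l\geq0$ with $F_l^2/F_{l-1}^2<x_1\le F_{l+1}^2/F_l^2$, and put $\kappa=F_l$. Lemma 3.2 gives a curve of degree $\kappa$ with
$$v(G)\ge\varepsilon_1\min(F_{l-1}\beta_1,F_{l+1}k_1).$$
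Let $(g_-,K,K')$ be $(F_{l-1},\beta_1,k_1)$ or $(F_{l+1},k_1,\beta_1)$, chosen so that this minimum is $g_-K$. For $i=1$, the following conditions hold:

- $\{K,K'\}=\{k_i,\beta_i\}$ and $A(w_i)=K'+\gamma_{i-1}K$;
- $q_{i-1}(g_-,\kappa)=-1$ and $Q:=g_-^2K-\kappa^2K'\ge0$;
- $(g_-K,\kappa)$ is a bound on $S_i$.

We call such data a *step into $S_i$*. Since $\gamma_i=A(w_i)-KK'$, a calculation gives
$$q_i(g_-K,\kappa)=(K-1)(Q-1)-1.\tag{3.2}$$

If $Q=1$, put $g=g_-K$. If $Q=0$, then $K=\kappa^2$; in this case put $g=g_-\kappa$, which is at least $10$, and reset $\kappa=1$. In both cases $(g,\kappa)$ is a bound on $S_i$ with $q_i(g,\kappa)=-1$ and $g^2/\kappa^2\ge N(w_i)$. We then call $S_i$ *good*. On a good segment,
$$x_{i+1}\le(g^2+1)/\kappa^2\quad\Longrightarrow\quad i<s,\tag{3.3}$$
since otherwise $A(v)\le3eg/\kappa$, contrary to (3.1).

If $x_{i+1}\le g^2/\kappa^2$, then $(g,k_{i+1},\beta_{i+1})$ is a step into $S_{i+1}$. This cannot happen after a step with $Q=0$, because then $N(w_i)=g^2$. We only consider steps produced by this recursion.

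**Lemma 3.4.** *Every step has $Q\le1$.*

*Proof.* Suppose $Q\ge2$. Put $h=g_-K$, $c=KQ-K-Q$, $w=w_i$ and $\varepsilon=\varepsilon_i$. We have $\gcd(K,Q)\mid\kappa^2$ and
$$Q\equiv g_-^2K\equiv(3\kappa g_--1)K\pmod{\kappa^2}.$$
So $\tau=(K+Q)/\kappa$ is an integer with $\tau\equiv3g_-K\pmod\kappa$. One computes $\kappa A(w)=3h-\tau$.

If $c=0$, then $K=Q=\kappa=2$ and $K'=(g_-^2-1)/2$ is even, which is impossible. So $(h,\kappa)$ is a critical bound. In Lemma 3.1 we have $c\varepsilon<\kappa^2$ and
$$b=\kappa a-\varepsilon\tau,\qquad\text{where } a=M-\varepsilon A(w)\ge0.$$

We also have $h>\kappa^2$. Indeed, for a first step with $Q\ge1$, put $g_+=(\kappa^2+1)/g_-$ and $P=g_+K'-g_-K\ge0$. Then $h=\kappa^2P+g_+Q$, and if $P=0$ then $h$ is a multiple of $g_-g_+$. Later steps only increase $h$. Lemma 3.1(d) now gives $b\ge-2$.

*Case $a=0$.* Then $i=s$ and $\beta=eN(w)+1$. So $\Delta=e(9+e\delta)$, where $\delta=9N(w)-A(w)^2$. We have $\delta>0$ because $q_{i-1}(\sqrt{x_i},1)<0$. This last inequality follows from $x_1<\omega$ if $i=1$, and from $x_i\le g_-^2/\kappa^2$ otherwise.

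Since $n+1=18\beta/(9+e\delta)$ exceeds $\beta$, we get $e\delta<9$. As $\delta$ is odd and $-\delta$ is a square modulo $9$, it follows that $\delta=5$ and $e=1$.

In Lemma 2.2 we then have $z=1$ and $7j=2KK'-5$. By Lemma 2.2(ii), one of $k_i,\beta_i$ equals $5$. Hence $5$ divides $A(w)$, because $A(w)^2=9KK'-5$. But $A(w)$ is prime to $k_i$. And $\beta_i=5$ forces $i=1$, where $A(w)$ is also prime to $\beta_1$. This is a contradiction.

*Case $a\ge1$ and $\kappa\le5$.* The inequality $c<\kappa^2$ and the conditions on $K,Q$ above have no solution for $\kappa\le2$.

For $\kappa=5$ we have $g_-\equiv2$ or $13\pmod{25}$, so one of $K,Q$ is congruent to four times the other. The only solutions are $\{K,Q\}=\{2,13\}$ and $\{3,7\}$. Thus $c=11$, $\tau\in\{2,3\}$ and $\varepsilon\le2$.

The first inequality in Lemma 3.1(e) excludes $b\geq3$. This leaves $(\varepsilon,b)=(1,2)$, $(2,1)$ or $(2,-1)$. The first two pairs violate the first inequality in (e), and the last pair violates the second.

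*Case $a\ge1$ and $\kappa\ge13$.* Lemma 3.1(e) gives $b\le1$, so $\varepsilon\tau\ge\kappa-1$. If $K,Q\ge3$, then $c\ge2\kappa\tau-9$. This gives $c\varepsilon\ge(\kappa-1)(2\kappa-9)>\kappa^2$, which is false.

So $\min(K,Q)=2$. Then $c=\kappa\tau-4\geq\tau(\kappa-4)$ and $\kappa\mid\tau^2+36$. If $b=1$, then (e) gives $3(\kappa-1)(\kappa-4)<\kappa^2+3\kappa$, which is false. Hence $b\le0$, and $c\varepsilon<\kappa^2$ gives $a=1$ and $\kappa|b|<4\varepsilon$.

If $b=0$, then $\tau$ divides both $\kappa$ and $36$, so $\tau\le2$. If $b<0$, then $\tau\le4$. Now $\kappa\mid\tau^2+36$ forces $\kappa=13$ and $\tau=4$, and then $b=-1$. So $\varepsilon=14/4$, which is absurd. ∎

The recursion therefore ends at a good segment $S_i$ with $x_{i+1}>g^2/\kappa^2$.

**Lemma 3.5.** *If $g<3\kappa^2+3\kappa$, then $i=1$ and $(\kappa,g)$ is one of*
$$(1,3),\ (1,4),\ (1,5),\ (2,9),\ (2,13),\ (2,17),\ (5,38),\ (5,52),\ (5,88).$$
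*For $g=3$, $9$, $38$ we have $x_1=\frac32$, $\frac92$, $\frac{19}3$ respectively. For $g=4$ we have $x_1=\frac43$ or $\frac72$.*

*Proof.* A step with $Q=0$ gives $\kappa=1$ and $g\ge10$, which is out of range. For the first step with $\kappa\le5$, solving $g_-^2K-\kappa^2K'=1$ with $k_1\ge2$ gives exactly the listed values.

Let $\kappa\ge13$. With $g_+$ as above, $g=g_-K=g_++m\kappa^2$ for some $m\ge0$. Modulo $g_-$ we have $g_+\equiv3\kappa$ and $\kappa^2\equiv-1$. Hence $m\equiv3\kappa$ and $g_-\mid m^2+9$. If $m\le3$, then $(\kappa,g_-,m)=(13,5,1)$ or $(34,13,2)$, and both violate $m\equiv3\kappa$. So $g>4\kappa^2$.

Each later step multiplies $g$ by $K\ge\max(2,\kappa-1)$, since $K\equiv-1\pmod\kappa$. This takes $g$ out of range. ∎

## 4. The proof of Theorem 1

### 4.1. The last good segment

Suppose that $x_1<\omega$, and let $S_i$ be the segment where the recursion ends. Put $h_0=(g^2+1)/\kappa$ and $c_0=-\gamma_i$. Then $\kappa^2c_0=g(g-3\kappa)+1$, so $g\ge3\kappa$. Lemma 3.2 yields a critical bound $(h,g)$, to which we apply Lemma 3.1. There are two positions.

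**(A)** If $x_{i+1}>h_0/\kappa$, the bound is $(h_0,g)$ on $S_i$, and $c=c_0$. Put $I=\kappa M-3\varepsilon g$. Then $3\varepsilon=gI-\kappa b$ and $M=h_0I-gb$.

**(B)** If $x_{i+1}\le h_0/\kappa$, then $i<s$ by (3.3). Write $k=k_{i+1}$ and $P=\kappa^2\beta_{i+1}-g^2k\ge1$. The bound is $(\kappa\beta_{i+1},g)$ on $S_{i+1}$, and $c=(P-1)\beta_{i+1}+c_0P$. Put $I=\kappa M-3\varepsilon gk$. Then $3\varepsilon P=gI-\kappa b$.

In both positions, $e<\varepsilon$ implies $e\mid I$, by Lemma 3.1(a).

**Claim (1).** *In position (B), we have $P=1$, $I\ge1$ and $-2\le b\le1$. If $b\ne0$, then $k<3\kappa$. If $b=1$, then $\kappa\ge2$.*

*Proof.* The point $x_{i+1}$ is at distance less than $1/\kappa^2$ from $h_0/\kappa$, so $k\ge\kappa$. Hence $h>g^2k/\kappa\ge g^2$. Lemma 3.1(d) gives $b\ge-2$, and $k<3\kappa$ if $b<0$. If $b>0$, then (e) gives $k<2\kappa$. In that case $\kappa\ge2$, so $g\ge9$ by Lemma 3.5, and (e) gives $b=1$.

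The relation $gI=3\varepsilon P+\kappa b$ now shows that $I\ge0$. If $I=0$, then $b$ would be a negative multiple of $3$. So $I\geq1$.

Suppose $P\ge2$. Then $c>(P-1)g^2/\kappa$, and (c) gives $\varepsilon(P-1)\le\kappa-1$. So $\kappa\ge2$ and $g\le3\varepsilon P+\kappa\le7\kappa-6$. This contradicts Lemma 3.5. ∎

**Claim (2).** *If $I\le0$, then $v$ belongs to the Fibonacci series.*

*Proof.* We are in position (A). The integers $g^*=g+bd/3\ge0$ and $\kappa^*=\kappa+Id/3$ satisfy $g\kappa^*=\kappa g^*+d\varepsilon$. So $\kappa^*\ge1$.

Suppose $I<0$. Then $g/\kappa<d\le(3\kappa-3)/|I|$. By Lemma 3.5, we get $\kappa=5$, $g\in\{38,52\}$, $I=-1$ and $d\in\{9,12\}$. Since $3\nmid M$ and $d\mid3M$, we have $d=12$. Then $g=5g^*+12\varepsilon$ gives $g=52$, $\varepsilon=1$ and $M=31$, contrary to $d\mid3M$.

So $I=0$. Then $e=\varepsilon$, since otherwise $A(w_s)/k_s>3g/\kappa$ would give $I>0$. Hence $e=\kappa t$ and $M=3tg$ for an integer $t$, and
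$$\Delta=9t(\kappa+t),\qquad d=\frac{2g}{\kappa+t},\qquad n+1=\frac{2\kappa\beta}{\kappa+t},\qquad\kappa\beta=t(g^2+1)+\kappa.$$
As $n>\beta$, we have $t<\kappa$. As $n<2\beta$, Lemma 2.2 gives $n=\beta+ej$. With $n=1+dtg$, this becomes
$$\kappa^2j+1=gg^*,\qquad g^*=\kappa d-g<g.$$

The last step has $Q=1$, so $g=g_-K$ and $\kappa^2KK'=g^2-K$. Thus $j<KK'$. Since $K$ divides $\kappa^2j+1$, it does not divide $j$. Lemma 2.2(ii) therefore gives $j=mK'$ with $0<m<K$. Reducing $\kappa^2j+1=gg^*$ modulo $K$ gives $m=1$. Hence $g^*=g_-$, that is,
$$t(K+1)=\kappa(K-1).$$

So $K+1$ divides $2\kappa$. Also $K\equiv-1\pmod\kappa$, so $K+1=\mu\kappa$ with $\mu\in\{1,2\}$. The congruence $(3\kappa g_--1)K\equiv1\pmod{\kappa^2}$ gives $\kappa\mid3g_-+\mu$, and hence $\kappa\mid9+\mu^2$. Since $K\ge2$, we find $(\kappa,K,t)=(5,4,3)$ or $(13,25,12)$. The successive steps give the data in Theorem 1(iv), and $\beta/e=KK'+K/e$. ∎

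From now on $I\ge1$, and $3\varepsilon=gI-\kappa b$ in both positions. Put $\tilde q=c_0I^2+3Ib-b^2$. Lemma 3.1(b) shows that $9e-\Delta=\tilde q$ in position (A). In position (B) we have $h>h_0$, so $9e-\Delta\ge\tilde q$ if $b\ge0$, with equality if $b=0$.

**Claim (3).** *We have $I(g-3\kappa)+\kappa|b|<3\kappa^2$. In particular, Lemma 3.5 applies.*

*Proof.* If $b\ge0$, use $\tilde q<9\varepsilon$ and the identity
$$\kappa^2\tilde q=I^2+3\varepsilon\big(I(g-3\kappa)+\kappa b\big).$$
If $b<0$, multiply the second inequality of Lemma 3.1(e) by $\kappa^2$. Using $\kappa|b|<3\varepsilon$, $e\le\varepsilon$ and $\kappa^2c_0=g(g-3\kappa)+1$, we get
$$(gI+\kappa|b|)(g-3\kappa)<3\kappa^2(g-|b|).$$
This simplifies to the claim. ∎

**Claim (4).** *If $b=0$, then either $v$ belongs to the nonic series, or $v$ has type $[\frac32,9+\frac1l,9l^2+2l+\frac1e]$ and $\Delta=e(9-e)$.*

*Proof.* We have $3\varepsilon=gI$, $M=Ih$ and $\Delta=9e-c_0I^2$. If $e<\varepsilon$, then $e\le I$, so $c_0I<9$. Claim (3) leaves three cases.

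If $g=38$ and $I=3$, then $e=\varepsilon=38$ and $\Delta=27$ is odd, which is impossible.

If $g=3$, then $M=\varepsilon h$, so $e=\varepsilon$ as in Lemma 3.3. In position (A), $h=10$. In position (B), $x_2=9+1/l$ and $h=9l+1$. The formula $9N=M^2+\Delta$ gives the last entry of the type.

If $g=9$, then $I\le3$ and $\varepsilon=3I$. In position (A), $h=41$. In position (B), $4\beta_2=81k_2+1$, so $x_2=\frac{81l-20}{4l-1}$ and $h=162l-40$. In both positions $h\equiv2\pmod3$.

- If $e<\varepsilon$, then $I=e=1$, $k_s=3$ and $\Delta=2$. This is the second type in (iii).
- If $e=\varepsilon=3$, then $3\mid M+1$, which is impossible.
- If $e=\varepsilon=6$, then $\Delta=26$ and $\beta\equiv-1\pmod6$. So $f=1$ and $\lambda=54/13$, contrary to Lemma 2.2(iii).
- If $e=\varepsilon=9$, then $\Delta=18$. This is the first type in (iii). ∎

**Claim (5).** *If $b\ne0$, then $v$ has type $[\frac72,19]$ or $[\frac92,22]$.*

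*Proof.* The table lists all solutions of the inequality in Claim (3) for which $b\ne0$ and $\varepsilon=(gI-\kappa b)/3$ is a positive integer.

| $g$ | $h_0,c_0$ | $I$ | $b$ | $(\varepsilon,\ h_0I-gb,\ 9\varepsilon-\tilde q)$ |
|---|---|---|---|---|
| 4 | 17, 5 | 1 | 1 | (1,13,2) |
| 9 | 41, 7 | 1 | 3, −3 | (1,14,2), (5,68,56) |
| 13 | 85, 23 | 1 | 2, −1 | (3,59,2), (5,98,26) |
| 38 | 289, 35 | 1 | 7, 4, 1, −2, −5, −8 | (1,23,2), (6,137,23), (11,251,62), (16,365,119), (21,479,194), (26,593,287) |
| 38 | 289, 35 | 2 | 5, 2, −1, −4 | (17,388,8), (22,502,50), (27,616,110), (32,730,188) |
| 52 | 541, 77 | 1 | 5, 2, −1, −4, −7 | (9,281,14), (14,437,47), (19,593,98), (24,749,167), (29,905,254) |

In position (B), we have $g^2k\equiv-1\pmod{\kappa^2}$. With Claim (1), this leaves $b=-1$ and $(g,k,\beta_2)=(13,3,127)$ or $(52,6,649)$. Then $M=(3\varepsilon h-1)/g$ is the prime $293$ or $3557$. Since $d\mid3M$ and $d\geq4$, we get $d\ge M>3g$, contrary to Lemma 3.1(d).

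So we are in position (A). Suppose $e<\varepsilon$, so that $e\le I$. If $b>0$, the entries with $\varepsilon>1$ have $\tilde q\ge25>9e$, which is impossible. If $b<0$, then $3\varepsilon>gI$, and Lemma 3.1(c) gives $c_0I<9$. The only such entry has $g=9$ and $\varepsilon=5$, and it violates (c) as well.

Hence $e=\varepsilon$, and the triples in the table are $(e,M,\Delta)$. The condition $\Delta\mid6M$ leaves $M=13,14,23,59,388$.

- For $M=59$, the integer $e=3$ divides $M+1$, which is impossible.
- For $M=388$, we have $e=17$ and $\beta=984$, so $f\in\{1,9\}$. But $\lambda=38.25$, contrary to Lemma 2.2(iii).
- For $M=23$, the type is $(3_{(6)},1_{(5)})$ and $d=69$. There is a curve of degree $10$ with multiplicities $(4_{(6)},1_{(5)})$. It has $v(G)\geq77$, contrary to Lemma 2.1.
- For $M=13$ and $x_1=\frac43$, the type is $(3,1_{(10)})$ and $d=39$. There is a quintic with multiplicities $(4,1_{(10)})$. It has $v(G)\geq22$, contrary to Lemma 2.1.

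The remaining possibilities are the two stated types. ∎

### 4.2. The values of $e$ in the cubic series

*End of the proof of Theorem 1.* It remains to consider the types of Lemma 3.3 and Claim (4) with $\Delta=e(9-e)$. Here $e\le8$, $\beta\equiv1\pmod e$, $\beta>7e$ and $\lambda=18/(9-e)$. We must treat $e=1,2,4,5$.

If $e=2$, then $\lfloor\lambda\rfloor=2$ and $f=1$, contrary to Lemma 2.2(iii).

If $e=4$ or $5$, the same lemma gives $f=e-1$. Then $e$ divides $n+1$, and hence divides $18\beta$. This is false.

Let $e=1$. Then $z=2$ and $4j=N-4$. In the first family, $4j=\alpha_l\alpha_{l+1}-3$. This contradicts Lemma 2.2(ii) unless $l=1$, which gives the type $[8]$.

In the second family, the type is $(2l,l_{(5)},1_{(2l+1)})$ and $d=3(9l+1)/4$. There is a curve $G$ of degree $3l+1$ with multiplicities $(2l+1,l_{(5)},1_{(2l+1)})$. It satisfies
$$\frac{v(G)}{\deg G}\ge\frac M3+\frac2{3(3l+1)}>\frac M3+\frac1d,$$
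contrary to Lemma 2.1. ∎

## 5. Existence

We now work over $\mathbb C$ and fix a type from Theorem 1. The towers of this type form an irreducible family. For such a tower $\pi\colon X\to\mathbb P^2$, let $\hat D$ be the last exceptional curve and $E$ the union of the others. Define $W,N,M,\Delta$ as before.

The numbers $d=6M/\Delta$ and $n=18N/\Delta-1$ are integers, and they satisfy $n^2=d^2N+1$ and $3n=dM+3$. Put
$$H'=nH-dW,\qquad L=3H-\tfrac MNW.$$
Then $L^2=\Delta/N>0$, and $L$ is a positive multiple of $H+H'$. We have $-K_X=L+B$ with $B$ supported on $E$. Since $E$ contains no $(-1)$-curve, $B$ is effective.

**Lemma 5.1.** *There is an isometry $\sigma$ of $\operatorname{Pic}X$ that fixes $K_X$ and $L$, permutes the components of $E$, and sends $H$ to $H'$.*

*Proof.* Let $\theta$ be an automorphism of the weighted dual graph of $E$. Extend it to a rational isometry $\sigma$ by $H\mapsto H'$ and $W\mapsto dNH-nW$. Then $\sigma$ fixes $L$ and $K_X$.

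Let $u',u''$ be the images under $\theta$ of the components that meet $\hat D$; there is no $u'$ if $e=1$. Suppose that
$$n=zN+\langle v,u'\rangle+\langle v,u''\rangle\quad\text{for some integer }z.\tag{5.1}$$
Then $\sigma(\hat D)=dH-zW-W_{u'}-W_{u''}$, so $\sigma$ is integral. We now find $\theta$ satisfying (5.1).

If $\Delta\in\{2,18\}$, take $\theta=\mathrm{id}$. The two pairings add up to $N-1$, and $N$ divides $n+1$.

For $[8]$, reverse the chain $E$. Then (5.1) reads $17=2\cdot8+1$.

In the cubic series with $e=7$ or $8$, reverse the chain $E'$ of $(-2)$-curves. The pairings are $\beta$ and $\beta-1$, and $n+1$ is $9\beta$ or $18\beta$.

Only the Fibonacci series remains. We describe chains by their negated self-intersections. The chain $E'$ is $(2,2,3,2,2)$ for $\kappa=5$ and $(2_{(5)},6,2_{(5)})$ for $\kappa=13$. Two further chains start next to $E_{w_s}$: one ends at the neighbour of $\hat D$, and the other at the point $\lceil x_s\rceil$ of $S_{s-1}$. Both are $(4)$ for $\kappa=5$, and both are $(2,2,2,7)$ for $\kappa=13$. Let $\theta$ exchange them and reverse $E'$. Then (5.1) is the equation $n=\beta+eK_s'$ from Claim (2). ∎

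**Lemma 5.2.** *For a very general tower of the given type, $L$ is nef.*

*Proof.* By [Laz04, Proposition 1.4.14], one such tower suffices. For $[\frac72,19]$ we use Blanc's example [Bla09]. It has this type by Theorem 1, since no other type has degree $39$. There $H'$ is nef, and hence so is $L$.

In the other cases we find an irreducible curve $G$ with $3v(G)=M\deg G$. A positive multiple of $L$ is then the sum of the strict transform of $G$ and an effective divisor supported on $E$. As $L^2>0$ and $L$ is orthogonal to $E$, it follows that $L$ is nef.

For $[8]$ and the first cubic family, let $G$ be a nodal cubic. Take the first seven points of the tower, and no further points, on one branch of the node.

For the second cubic family, the nonic series and the Fibonacci series, take a unicuspidal curve $G$ of degree $3$, $9$ and $\kappa$ respectively. We need it to be a curvette of a tower $u$ of type $[\frac32,10]$, $[\frac92,\frac{41}2]$, and $[\frac{13}2]$ or $[\frac{34}5]$.

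The quintic and the curve of degree $13$ exist by [Kas87] and [Ore02] (see [FLMN, Theorem 1.1(d)]). The nonic is the image of
$$t\mapsto[t^4+t^9:1+2t^5:t^8],$$
whose cusp has characteristic exponents $(4;18,23)$.

Choose $v$ so that $u$ lies in its segment $S_1$, or in $S_0$ for the Fibonacci series, and so that $v$ does not blow up $G\cap E_u$. Then $v(G)=\langle v,u\rangle=M\deg G/3$.

For $[\frac92,22]$, blow up the first nine points of the nonic, where its multiplicities are $(4_{(4)},2_{(4)},1)$. It becomes a smooth rational curve of self-intersection $0$, and so defines a $\mathbb P^1$-fibration. Let $G$ be a general fibre, and blow up its point on the ninth exceptional curve. Then $M=14$ and $v(G)=42$. ∎

*Proof of Theorem 2.* Take a very general tower. Then $L$ is nef and big. Moreover, any class that is effective on $X$ is effective on all towers of the same type.

We first show that $H'$ is nef. Suppose that $R$ is an irreducible curve with $H'\cdot R<0$. Then $R\not\subset E$ and $R^2<0$. Since $K_X\cdot R=-L\cdot R-B\cdot R\le0$, the curve $R$ is a $(-1)$-curve or a $(-2)$-curve.

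Suppose that $R$ is a $(-1)$-curve. The class $K_X-\sigma^{-1}(R)$ has negative degree on $L$. So $\sigma^{-1}(R)$ is effective by Riemann–Roch. Hence $H'\cdot R=H\cdot\sigma^{-1}(R)\ge0$, a contradiction.

Suppose that $R$ is a $(-2)$-curve. Then $L\cdot R=B\cdot R=0$. So $E+R$ is negative definite, and $R$ meets only connected components of $E$ that consist of $(-2)$-curves. Thus $E+R$ is an SNC-divisor.

For an SNC-divisor $Z$, the Bogomolov–Sommese theorem says that $\Omega^1_X(\log Z)$ has no big invertible subsheaf [EV92, Corollary 6.9]. Since $-K_X$ is big, Serre duality gives $H^2(T_X(-\log Z))=0$. Apply this to $Z=E$ and $Z=E+R$. We find that the deformations of $(X,E)$ are unobstructed, and that
$$H^1(T_X(-\log E))\longrightarrow H^1(R,\mathcal O_R(R))\simeq\mathbb C$$
is surjective. So $R$ fails to extend along some one-parameter deformation of $(X,E)$.

On the other hand, the $(-1)$-curve $\hat D$ does extend, so this deformation consists of towers of the given type. The class of $R$ therefore stays effective. As $R$ is the only effective divisor in its class, $R$ extends. This contradiction shows that $H'$ is nef.

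Now contract $(-1)$-curves orthogonal to $H'$ until none is left. On the resulting surface, $K+3H'$ is nef by the cone theorem. It is orthogonal to $H'$, so it is numerically trivial by the Hodge index theorem. Thus the surface is $\mathbb P^2$.

We obtain a birational morphism $\eta\colon X\to\mathbb P^2$ with $\eta^*H=H'$. It contracts $E$ and exactly one more curve $\hat C\ne\hat D$. Put $C=\pi(\hat C)$ and $D=\eta(\hat D)$. Since $H'\cdot\hat C=0$, the curve $C$ passes through $p_1$. So $\eta\circ\pi^{-1}$ embeds the affine surface $\mathbb P^2\setminus C$ into $\mathbb P^2$, and its image is $\mathbb P^2\setminus D$. This isomorphism is non-extendable and has the required type. ∎

*Proof of Corollary 1.2.* The degrees in (i) are read off from Theorem 1, and they occur by Theorem 2. The curves obtained there are not Kashiwara curves. Indeed, if $e\ge2$, they have at least two branches. If $e=1$, then $z\ge2$, so an SNC-resolution needs further blow-ups on the $(-1)$-curve $\hat C$.

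For (ii), the singular point has at most $z+2$ branches, and $z<18/\Delta$. Every type in the list has $\Delta\ge8$, except those of degrees $39$, $42$, $123$ and $486l-120$. ∎

**Remark 5.3.** We do not decide which types occur in a given positive characteristic. Nor do we decide for which members of each family $C$ and $D$ are projectively equivalent. By Theorem 1, every counterexample to Conjecture 1.1 either consists of Kashiwara curves or lies in one of these families.
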